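\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}
\newtheorem{otherl}[otherth]{Lemma}
\def\Bn{\mathbb{B}_n}
\def\Sn{\mathbb{S}_n}
\def\HB{H(\overline{\mathbb{B}}_n)}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\s{\sigma}
\def\D{\mathcal{D}_\mu}
\def\T{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Toeplitz operators for all parameters]
{Toeplitz operators between weighted Bergman spaces on the unit ball: the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under two restrictions on the kernel, Pau and Zhao showed that a Carleson condition decides when a Toeplitz operator with positive symbol maps $A^p_{\a_1}$ into $A^q_{\a_2}$. We find the exact range in which this is so, and we prove a $T(1)$ theorem valid for all parameters. For $p<q$ it reduces to testing finitely many polynomials on each Carleson box. The case $p=q$ leads to Carleson measures for the Besov--Sobolev spaces $B^\s_P$ of the ball, which we characterize for every $1<P<\infty$ and every real $\s$.
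\end{abstract}

\maketitle

\section{Introduction}

We write $\Bn$ for the open unit ball of $\mathbb{C}^n$, $\Sn$ for its boundary, $\ip zw$ for the Hermitian product and $dv$ for normalized volume. The functions holomorphic in $\Bn$ form the space $H(\Bn)$, and those holomorphic near the closed ball form $\HB$. Put
$$
\d(z)=1-|z|^2,\qquad d(z,w)=|1-\ip zw|,\qquad d\tau=\d^{-n-1}dv .
$$
For $\a>-1$ let $dv_\a=c_\a\d^\a dv$ have total mass one. The weighted Bergman space is $A^p_\a=H(\Bn)\cap L^p(dv_\a)$, with norm $\|\cdot\|_{p,\a}$. A norm $\|\cdot\|_p$ with a single index always refers to $L^p(d\tau)$. We define $p'$ by $1/p'=\max(0,1-1/p)$. A \emph{box} of size $t$ is a set $Q(\zeta,t)=\{z\in\Bn: d(z,\zeta)<t\}$ with $\zeta\in\Sn$.

A finite positive Borel measure $\mu$ on $\Bn$ and a number $\b>-1$ determine the Toeplitz operator
$$
T^\b_\mu f(z)=\int_{\Bn}\frac{f(w)\,d\mu(w)}{(1-\ip zw)^{n+1+\b}} .
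$$
We call it bounded from $A^p_{\a_1}$ to $A^q_{\a_2}$ if the norm inequality holds on the dense subspace $\HB$. We also write $\T_b=T_\mu^{b-n-1}$ for the operator whose kernel has exponent $b$.

For $\lambda>0$ and $\gamma>-1$, one calls $\mu$ a $(\lambda,\gamma)$-Bergman Carleson measure if $A^1_\gamma$ embeds in $L^\lambda(\mu)$. The link between such measures and Toeplitz operators goes back to Luecking \cite{L1}. Pau and Zhao \cite[Theorem 1.2]{PZ} assumed that
\begin{equation}\label{PZ}
n+1+\b>n\max\Big(1,\frac1p\Big)+\frac{1+\a_1}{p},\qquad
n+1+\b>n\max\Big(1,\frac1q\Big)+\frac{1+\a_2}{q}.
\end{equation}
They proved that $T^\b_\mu:A^p_{\a_1}\to A^q_{\a_2}$ is then bounded exactly when $\mu$ is a $(\lambda,\gamma)$-Bergman Carleson measure, where $\lambda=1+1/p-1/q$ and $\lambda\gamma=\b+\a_1/p-\a_2/q$. The theorem has been carried to other domains and weights under hypotheses of the same kind \cite{AMR,DLW}. The results we know for these operators outside \eqref{PZ} concern the disk and $p\le1\le q$. They are due to Duan, Guo, Wang and Wang \cite{DGWW} and to Wang and Wang \cite{WW}. For $q=1$ and $\a_2=\b$ a logarithmic condition on $T_\mu1$ appears there; see \cite{WZZ} for related work on Bloch-type spaces.

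Here we impose no restriction. Throughout, $0<p,q<\infty$ and $\a_1,\a_2,\b>-1$ are arbitrary, and
\begin{gather*}
s=\frac{n+1+\a_1}{p},\qquad u=n+1+\b-\frac{n+1+\a_2}{q},\\
p_0=\min(p,q),\qquad u_0=\frac n{p_0'},\qquad \frac1r=\frac1{p_0}-\frac1p .
\end{gather*}
We fix any integer $N$ that is large enough in terms of $n$ and these parameters, and set
$$
B_\mu(z)=\d(z)^{N-s-u}\int_{\Bn}\frac{d\mu(w)}{d(z,w)^N}.
$$
If $\lambda>0$ and $\gamma>-1$, then $s+u=(n+1+\gamma)\lambda$, and $B_\mu\in L^r(d\tau)$ is precisely the $(\lambda,\gamma)$-Bergman Carleson condition \cite[Theorems A and B]{PZ}.

\begin{thm}\label{range}
If $T^\b_\mu$ is bounded from $A^p_{\a_1}$ to $A^q_{\a_2}$, then $B_\mu\in L^r(d\tau)$. The converse holds for all finite positive measures if and only if $u>u_0$, that is,
\begin{equation}\label{sharp}
n+1+\b>\frac{n+1+\a_2}{q}+n\max\Big(0,1-\frac1{\min(p,q)}\Big).
\end{equation}
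In that case $\|T^\b_\mu\|\asymp\|B_\mu\|_r$, and if this is finite then $A^p_{\a_1}\subset L^1(\mu)$.
\end{thm}

\noindent\emph{Remark.} The second inequality in \eqref{PZ} says that $u>n/q'$. So the first one can be dropped, and the second can be weakened exactly when $q>\max(1,p)$.
\medskip

To go below $u_0$, let $M\ge0$ be the least integer with $u+M/2>u_0$, and let $L=N+M$. Consider the holomorphic differential operator
$$
\D h=\sum_{|m|<M}\frac{g_m\,\partial^mh}{m!},\qquad
g_m(a)=\int_{\Bn}\frac{(w-a)^m\,d\mu(w)}{(1-\ip aw)^L}.
$$
It agrees with $\T_L$ on polynomials of degree less than $M$, and it is determined by these values. It is zero if $M=0$, and it is multiplication by $\T_L1$ if $M=1$. Its formal adjoint is the paraproduct
$$
\Pi_\mu f(z)=\big(f,\ \D(1-\ip{\cdot}{z})^{-n-1-\b}\big),\qquad
(f,g)=\lim_{\rho\to1}\int_{|a|<\rho}f\,\bar g\,dv_{L-n-1}.
$$
The limit exists for $f\in\HB$ and $g\in H(\Bn)$, as homogeneous expansions show.

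\begin{thm}\label{T1}
For all values of the parameters, these two conditions are equivalent:
\begin{itemize}
\item[(i)] $T^\b_\mu:A^p_{\a_1}\to A^q_{\a_2}$ is bounded.
\item[(ii)] $B_\mu\in L^r(d\tau)$, and $\Pi_\mu:A^p_{\a_1}\to A^q_{\a_2}$ is bounded.
\end{itemize}
The norms satisfy $\|T^\b_\mu\|\asymp\|B_\mu\|_r+\|\Pi_\mu\|$.
\end{thm}

Next we make (ii) explicit. For $\zeta\in\Sn$ choose an orthonormal basis $e_1=\zeta,e_2,\dots,e_n$. For a multi-index $m$, a real number $\s$ and $0<t\le2$, put
\begin{gather*}
\pi_{\zeta,m}(w)=\prod_{i=1}^n\ip{w-\zeta}{e_i}^{m_i},\qquad
[m]=m_1+\frac{m_2+\dots+m_n}2,\\
\omega_\s(t)=\Big(\int_t^4\frac{dx}{x^{\s q+1}}\Big)^{-1/q}.
\end{gather*}
Thus $\omega_\s(t)$ is comparable to $t^\s$, to $(\log(4/t))^{-1/q}$ or to $1$, according as $\s$ is positive, zero or negative.

\begin{thm}\label{explicit}
Suppose that $p<q$, or that $p=q\le1$. Then these two conditions are equivalent:
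\begin{itemize}
\item[(i)] $T^\b_\mu:A^p_{\a_1}\to A^q_{\a_2}$ is bounded.
\item[(ii)] $B_\mu$ is bounded, and for all $|m|<M$, $\zeta\in\Sn$ and $0<t\le2$,
\begin{equation}\label{box}
\big\|\chi_{Q(\zeta,t)}\,\d^{L-s}\,\T_L\pi_{\zeta,m}\big\|_{p'}\le C\,\omega_{u+[m]}(t).
\end{equation}
\end{itemize}
\end{thm}

For $p=q>1$ the paraproduct leads to Carleson measures for the Besov--Sobolev spaces. Given $1<P<\infty$ and $\s\in\mathbb{R}$, the space $B^\s_P$ consists of the $h\in H(\Bn)$ with $\|\d^{j+\s}(I+R)^jh\|_P<\infty$. Here $R$ is the radial derivative and $j\ge0$ is any integer with $j+\s>n/P$.

Arcozzi, Rochberg and Sawyer described these measures in the disk for $0\le\s<1/P$ \cite{ARS1}, and in the ball for restricted ranges of $P$ and $\s$ \cite{ARS2,ARS3}; see also Tchoundja \cite{Tc}. Volberg and Wick \cite{VW} settled $P=2$ for all $\s>0$. Hu and Zhou \cite{HZ} recently settled the case $n=1$, $\s=1/P$, $P>2$. Our last main result covers all $n$, $P$ and $\s$.

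\begin{thm}\label{besov}
Let $1<P<\infty$ and $\s\in\mathbb{R}$, let $b$ be large enough in terms of $n,P,\s$, and put $\psi_z(w)=\d(z)^{b-\s}(1-\ip wz)^{-b}$. Let $\nu$ be a finite positive Borel measure on $\Bn$. Then $B^\s_P$ embeds in $L^P(\nu)$ if and only if, for all boxes $Q$,
\begin{equation}\label{test1}
\int_{\Bn}\Big|\int_Q\psi_z\,d\nu\Big|^{P'}d\tau(z)\le C\nu(Q)
\end{equation}
and, in case $P>2$, also
\begin{equation}\label{test2}
\int_{\Bn}\Big(\int_Q|\psi_z|^2\,d\nu\Big)^{P/(P-2)}d\tau(z)\le C\nu(Q).
\end{equation}
\end{thm}

Conditions \eqref{test1} and \eqref{test2} play the roles of the Haar energy and the packing energy of \cite{HZ}.

\medskip
\noindent\emph{Remark.} Together with Theorem \ref{diag} below, these results give explicit tests for all $p\le q$ and all weights in the disk. In the ball they do the same, except when $p=q>1$ and $u\le u_0-1/2$. In that case, and when $p>q$ and $u\le u_0$, Theorem \ref{T1} applies, but we have not reduced the boundedness of $\Pi_\mu$ to a test on boxes.
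\medskip

Section 2 collects the tools. Theorems \ref{range}--\ref{explicit} are proved in Section 3, and Theorem \ref{besov} in Section 4. Section 5 applies the latter to Toeplitz operators. We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the functions, points and boxes involved, and $X\asymp Y$ if the reverse estimate holds too.

\section{Preliminaries}

The geometric facts below can be found in \cite{Ru,Zhu}. On the closed ball $d^{1/2}$ satisfies the triangle inequality, $\d(z)\le2d(z,w)$ and $|z-w|^2\le2d(z,w)$. Splitting $\ip{w-a}z=\ip{w-a}{z-a}+\ip{w-a}a$, we obtain
\begin{equation}\label{ratio}
\begin{gathered}
1-\ip wz=(1-\ip az)(1-\vartheta),\qquad \vartheta=\frac{\ip{w-a}z}{1-\ip az},\\
|\vartheta|\lesssim\Big(\frac{d(w,a)}{d(z,a)}\Big)^{1/2}+\frac{d(w,a)}{d(z,a)} .
\end{gathered}
\end{equation}
Put $\Delta(z,w)=2d(z,w)/\d(z)\ge1$. For $K\ge1$ the set $\{w:\Delta(z,w)\le K\}$ lies in a box of size $CK\d(z)$.

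Let $D(z,1)$ be the Bergman ball of radius one about $z$. Fix a separated sequence $\{a_k\}$ such that the balls $D_k=D(a_k,1)$ cover $\Bn$, and write $\d_k=\d(a_k)$. Then $\tau(D_k)\asymp1$, and on $D_k$ we have $\d\asymp\d_k$ and $d(\cdot,w)\asymp d(a_k,w)$, uniformly in $w$. For $0<\kappa\le\infty$ define
$$
\|F\|_{(\kappa)}=\big\|\{\sup\nolimits_{D_k}|F|\}\big\|_{\ell^\kappa}.
$$
These quantities decrease in $\kappa$, obey H\"older's inequality, and satisfy $\|F\|_\kappa\lesssim\|F\|_{(\kappa)}$. The reverse estimate holds for $F=B_\mu$ and, by subharmonicity, for $F=\d^c|f|$ with $f$ holomorphic. In particular $\|f\|_{p,\a_1}\asymp\|\d^sf\|_{(p)}$.

We use three known results. The first is \cite[Theorem 1.12]{Zhu}.

\begin{otherl}\label{FR}
For $x>n$, $y\in\mathbb{R}$ and $a\in\Bn$,
$$
\sum_k\frac{\d_k^x}{d(a_k,a)^{x+y}}\asymp\int_{\Bn}\frac{\d(z)^x\,d\tau(z)}{d(z,a)^{x+y}}\asymp\int_{\d(a)}^4\frac{dt}{t^{y+1}} .
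$$
Also, the mean of $d(\cdot,a)^{-n-1}$ over $\Sn$ is comparable to $1/\d(a)$.
\end{otherl}

In polar coordinates the last assertion gives, for $\Phi\ge0$,
\begin{equation}\label{polar}
\int_{\Bn}\Phi(\d(z))\,\Delta(z,a)^{-n-1}d\tau(z)\lesssim\int_0^1\Phi(t)\,\frac{dt}t .
\end{equation}
The second result is the description of Bergman spaces by fractional derivatives \cite[Proposition 1.14 and Theorem 2.19]{Zhu}.

\begin{otherth}\label{frac}
For a finite complex measure $\eta$ on $\Bn$ put $\eta_b(z)=\int(1-\ip zw)^{-b}d\eta(w)$. If $b\ge n+1+\b$, then $\|\eta_{n+1+\b}\|_{q,\a_2}\asymp\|\d^{b-u}\eta_b\|_q$.
\end{otherth}

The third is the integral representation of $B^\s_P$; see \cite{ZZ}, where this space is called $A^P_{\s P-n-1}$.

\begin{otherth}\label{rep}
For $1<P<\infty$, $\s\in\mathbb{R}$ and large $b$, the map $\Psi\phi=\int\phi(z)\psi_z\,d\tau(z)$ is bounded from $L^P(d\tau)$ onto $B^\s_P$.
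\end{otherth}

We shall also need a standard estimate for the operators
$$
S_{x,y}F(z)=\int_{\Bn}\frac{\d(z)^x\d(a)^y}{d(z,a)^{x+y}}\,F(a)\,d\tau(a).
$$

\begin{lemma}\label{schur}
Let $0<\kappa\le\infty$, $x>n/\kappa$ and $y>n/\kappa'$. Then the matrix $m_{kj}=\d_k^x\d_j^y\,d(a_k,a_j)^{-x-y}$ is bounded on $\ell^\kappa$, and $\|S_{x,y}F\|_{(\kappa)}\lesssim\|F\|_{(\kappa)}$. For $\kappa\ge1$ the right side can be replaced by $\|F\|_\kappa$.
\end{lemma}

\begin{proof}
For $\kappa\le1$, Lemma \ref{FR} gives $\sum_km_{kj}^\kappa\lesssim1$. For $\kappa>1$ it gives $\sum_jm_{kj}\d_j^{n/\kappa}\lesssim\d_k^{n/\kappa}$ and $\sum_km_{kj}\d_k^{n/\kappa'}\lesssim\d_j^{n/\kappa'}$, so Schur's test applies. Finally, $\sup_{D_k}|S_{x,y}F|\lesssim\sum_jm_{kj}\int_{D_j}|F|\,d\tau$.
\end{proof}

\section{Proofs}

For $f\in\HB$ we set $F=\d^s|f|$ and
$$
k_z(w)=\frac{\d(z)^{N-u}}{(1-\ip wz)^N},\qquad Tf(z)=\int f\,\overline{k_z}\,d\mu,\qquad \Pi f(z)=(f,\D k_z).
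$$
The functional $h\mapsto\overline{(f,\D h)}$ is continuous on $H(\Bn)$, so it is given by a compactly supported measure. Theorem \ref{frac} therefore yields both
\begin{equation}\label{norms}
\|T^\b_\mu f\|_{q,\a_2}\asymp\|Tf\|_q\quad\text{and}\quad\|\Pi_\mu f\|_{q,\a_2}\asymp\|\Pi f\|_q .
\end{equation}

The first proposition uses random signs, as in \cite{L2,PZ}. Raising the exponent of the kernel beforehand removes all conditions on $\b$.

\begin{prop}\label{nec}
We have $\|B_\mu\|_r\lesssim\|T^\b_\mu\|$.
\end{prop}

\begin{proof}
Let $f_j=\d_j^{N/2-s}(1-\ip\cdot{a_j})^{-N/2}$. By Lemma \ref{schur}, for finitely supported $c$ and signs $\e_j$,
\begin{equation}\label{atoms}
\Big\|\sum_j\e_jc_jf_j\Big\|_{p,\a_1}\lesssim\|c\|_{\ell^p}.
\end{equation}
Theorem \ref{frac} with $b=N/2$ then gives
$$
\sum_k\Big|\sum_j\e_jc_j\,\d_k^{N/2-u}\,\T_{N/2}f_j(a_k)\Big|^q\lesssim\|T^\b_\mu\|^q\|c\|_{\ell^p}^q .
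$$
The term with $j=k$ is $\e_kc_kB_\mu(a_k)$. Since $\max(|X+Y|,|X-Y|)\ge|Y|$, averaging over the signs shows that $\|\{c_kB_\mu(a_k)\}\|_{\ell^q}\lesssim\|T^\b_\mu\|\,\|c\|_{\ell^p}$. The norm of a diagonal operator from $\ell^p$ to $\ell^q$ is the $\ell^r$ norm of its entries, and the claim follows.
\end{proof}

Next we subtract the paraproduct, in the manner of David and Journ\'e \cite{DJ}. For $n=q=M=1$ a splitting of this kind is used in \cite{DGWW}.

\begin{prop}\label{diff}
For $f\in\HB$ we have $\|Tf-\Pi f\|_q\lesssim\|B_\mu\|_r\|f\|_{p,\a_1}$.
\end{prop}

\begin{proof}
Let $f^\rho(w)=\int_{|a|<\rho}f(a)(1-\ip wa)^{-L}dv_{L-n-1}(a)$. This operation multiplies each homogeneous part of $f$ by a number in $[0,1]$ that tends to $1$ as $\rho\to1$. Hence $f^\rho\to f$ uniformly. Apply Fubini's theorem to $Tf^\rho$ and let $\rho\to1$. We get
\begin{equation}\label{rem}
|Tf(z)-\Pi f(z)|\lesssim\iint F(a)\,\frac{\d(a)^{L-s}\,|k_z(a)|\,|\mathcal R(\vartheta)|}{d(w,a)^L}\,d\mu(w)\,d\tau(a).
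\end{equation}
Here $\vartheta$ is as in \eqref{ratio}, and $\mathcal R(\vartheta)$ is $(1-\vartheta)^{-N}$ minus its Taylor terms of degree less than $M$. Note that $|1-\vartheta|=d(z,w)/d(z,a)$.

Suppose first that $|1-\vartheta|\ge1/4$. Then $|\mathcal R(\vartheta)|\lesssim|\vartheta|^M$, and \eqref{ratio} gives
$$
|\vartheta|\lesssim\frac{d(w,a)}{\d(a)}\Big(\frac{\d(a)}{d(z,a)}\Big)^{1/2}.
$$
So the fraction in \eqref{rem} is at most a constant times
$$
\frac{\d(z)^{N-u}\d(a)^{u+M/2}}{d(z,a)^{N+M/2}}\cdot\frac{\d(a)^{N-s-u}}{d(w,a)^N}.
$$
Suppose next that $|1-\vartheta|<1/4$. Then $|\mathcal R(\vartheta)|\lesssim|1-\vartheta|^{-N}$, and $d(w,a)\ge d(z,a)/4$ by the triangle inequality. Now the fraction is at most a constant times
$$
\frac{\d(z)^s\d(a)^{L-s}}{d(z,a)^L}\cdot\frac{\d(z)^{N-s-u}}{d(z,w)^N}.
$$
Integrating the two bounds, we find
$$
|Tf-\Pi f|\lesssim S_{N-u,\,u+M/2}(B_\mu F)+B_\mu\,S_{s,\,L-s}F .
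$$
We have $u+M/2>n/p_0'$, $s>n/p$ and $1/p_0=1/r+1/p$. By Lemma \ref{schur} and H\"older's inequality, $\|Tf-\Pi f\|_{(p_0)}\lesssim\|B_\mu\|_{(r)}\|F\|_{(p)}$. This suffices, because $p_0\le q$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Combine \eqref{norms} with Propositions \ref{nec} and \ref{diff}. \qed

\subsection{Proof of Theorem \ref{range}}
The first assertion is Proposition \ref{nec}. If $u>u_0$, then $M=0$ and $\Pi_\mu=0$, so Theorem \ref{T1} gives $\|T^\b_\mu\|\asymp\|B_\mu\|_r$. For any $f\in A^p_{\a_1}$, subharmonicity and Lemma \ref{schur} also give
$$
\int|f|\,d\mu\lesssim\int\d^uB_\mu F\,d\tau=S_{N-u,u}(B_\mu F)(0)\lesssim\|B_\mu\|_r\|f\|_{p,\a_1}.
$$

Now let $u\le u_0$, and suppose that $B_\mu\in L^r(d\tau)$ always implies boundedness. The complex measures with $\|B_{|\mu|}\|_r<\infty$ form a complete quasi-normed space, spanned by its positive elements. Its quasi-norm dominates $B_{|\mu|}(0)=|\mu|(\Bn)$. By the closed graph theorem,
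\begin{equation}\label{cg}
\|T^\b_\mu\|\lesssim\|B_{|\mu|}\|_r
\end{equation}
on this space. We show that this is impossible.

\textbf{Case 1: $p_0>1$.} Let $\mu$ have mass $c_k\d_k^{s+u_0}$ at $a_k$, where $c$ is finitely supported. Since $u\le u_0$ and $s+u_0>n/p+n/p_0'=n/r'$, Lemma \ref{schur} gives $\|B_{|\mu|}\|_r\lesssim\|c\|_{\ell^r}$. Evaluate $T^\b_\mu f$ at the origin and choose the arguments of the $c_k$ suitably. Then \eqref{cg} yields
$$
\sum_k|c_k|\,\d_k^{s+u_0}|f(a_k)|\lesssim\|c\|_{\ell^r}\|f\|_{p,\a_1}.
$$
Take $f=\sum\e_jb_jf_j$ as in \eqref{atoms} and average over the signs. As $\d_k^sf_k(a_k)=1$, we obtain $\sum|b_kc_k|\d_k^{u_0}\lesssim\|b\|_{\ell^p}\|c\|_{\ell^r}$. Hence $\{\d_k^{u_0}\}\in\ell^{p_0'}$, that is, $\sum\d_k^n<\infty$. But $\sum\d_k^n\asymp\int\d^{-1}dv=\infty$.

\textbf{Case 2: $p_0\le1$.} Here $u\le0$. Let $\mu$ be the unit mass at $a$. Evaluation at $a$ has norm comparable to $\d(a)^{-s}$, so $\|T^\b_\mu\|\asymp\d(a)^{-s}/\omega_u(\d(a))$ by Lemma \ref{FR}. Put $u_1=\max(u,-s/2)$. The same lemma, or a trivial estimate if $r=\infty$, gives $\|B_\mu\|_r\lesssim\d(a)^{-s-u_1}$. So \eqref{cg} implies $t^{u_1}\lesssim\omega_u(t)$ as $t\to0$. This fails both for $u<0$ and for $u=0$. \qed

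\subsection{A key lemma}
The next estimate is a variant of Adams' trace theorem, and we prove it by Hedberg's method; see \cite{AH}. We set $\omega_\s(t)=\omega_\s(2)$ for $t>2$. Then $\omega_\s$ is nondecreasing and $\omega_\s(2t)\lesssim\omega_\s(t)$.

\begin{lemma}\label{key}
Suppose that $p<q$ or $p=q\le1$. Let $\s\in\mathbb{R}$, let $b$ be large, and let $G\ge0$ satisfy $\|\chi_{Q(\zeta,t)}G\|_{p'}\le\omega_\s(t)$ for all boxes. Then
$$
IF(z)=\int_{\Bn}\frac{\d(z)^{b-\s}}{d(z,a)^b}\,F(a)G(a)\,d\tau(a)
$$
satisfies $\|IF\|_q\lesssim\|F\|_{(p)}$ for all $F\ge0$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_\s$. If $p\le1$, then $G\lesssim\omega(\d_k)$ almost everywhere on $D_k$. By Lemma \ref{FR}, the functions $\omega(\d_k)\d^{b-\s}d(\cdot,a_k)^{-b}$ are bounded in $L^q(d\tau)$. The claim follows, since $\|\cdot\|_q^p$ is subadditive.

Let $1<p<q$ and $\|F\|_p\le1$. Put $d\nu=G^{p'}d\tau$ and $\phi=FG^{1-p'}$. Then $\|\phi\|_{L^p(\nu)}\le1$ and $\nu(Q(\zeta,t))\le\omega(t)^{p'}$. The maximal function
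$$
\phi^*(a)=\sup_{Q(\zeta,t)\ni a}\ \omega(t)^{-p'}\int_{Q(\zeta,t)}\phi\,d\nu
$$
is bounded on $L^\infty(\nu)$. It is of weak type $(1,1)$ by Vitali's lemma and the doubling of $\omega$. Hence $\|\phi^*\|_{L^p(\nu)}\lesssim1$.

Let $X(z)=\int\Delta(z,w)^{-b}\phi(w)\,d\nu(w)$, and split this integral into the sets where $\Delta\asymp2^i$. H\"older's inequality gives $X(z)\lesssim\omega(\d(z))$. Enlarging the boxes so that they contain a given point $a$, we also get
$$
X(z)\lesssim\phi^*(a)\,\omega(\d(z))^{p'}\Delta(z,a)^c,
$$
with $c$ independent of $b$. By Fubini's theorem and \eqref{polar},
\begin{align*}
\|IF\|_q^q&\asymp\int\phi(a)\int X(z)^{q-1}\d(z)^{-\s q}\Delta(z,a)^{-b}\,d\tau(z)\,d\nu(a)\\
&\lesssim\int\phi(a)\int_0^1\min\big(\omega(t),\phi^*(a)\omega(t)^{p'}\big)^{q-1}\frac{dt}{t^{\s q+1}}\,d\nu(a).
\end{align*}
The substitution $y=\omega(t)$ bounds the inner integral by
$$
q\int_0^\infty\min\big(y,\phi^*(a)y^{p'}\big)^{q-1}\frac{dy}{y^{q+1}}=C\phi^*(a)^{p-1},
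$$
where $C$ is finite because $p'(q-1)>q$. Thus $\|IF\|_q^q\lesssim\int\phi\,(\phi^*)^{p-1}d\nu\lesssim1$.
\end{proof}

\subsection{Proof of Theorem \ref{explicit}}
Here $r=\infty$. By Theorem \ref{T1} and \eqref{norms}, it is enough to show that \eqref{box} is equivalent to $\|\Pi f\|_q\lesssim\|f\|_{p,\a_1}$. We may assume $M\ge1$.

\subsubsection{\textbf{(i) implies (ii)}}\label{necbox}
Fix $\zeta$ and use coordinates in the chosen basis, so that $\zeta=(1,0,\dots,0)$ and $\pi_m:=\pi_{\zeta,m}=(w-\zeta)^m$. Put
$$
\mathcal N_t(h)=\|\chi_{Q(\zeta,t)}\d^{L-s}\D h\|_{p'}.
$$
We must prove that $\mathcal N_t(\pi_m)\lesssim\omega_{u+[m]}(t)$.

The number $\mathcal N_t(h)$ is the supremum of $|\Lambda(h)|$ over the functionals $\Lambda(h)=\int\d^{L-s}\D h\,d\bar\eta$, with $\eta$ as follows. If $p>1$, then $d\eta=\phi\,d\tau$, where $\phi$ has compact support in $Q(\zeta,t)$ and $\|\phi\|_p\le1$. If $p\le1$, then $\eta$ is a unit mass at a point of $Q(\zeta,t)$. In both cases
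$$
f=\int\d(a)^{L-s}(1-\ip\cdot a)^{-L}d\eta(a)
$$
lies in $\HB$, and $\|f\|_{p,\a_1}\lesssim1$ by Lemma \ref{schur} or Lemma \ref{FR}. The reproducing formula gives $\Pi f(z)=\overline{\Lambda(k_z)}$. So the holomorphic function $H=\d^{u-N}\Pi f$ satisfies
\begin{equation}\label{H}
\|\d^{N-u}H\|_{(q)}\lesssim1,\qquad
|\partial^jH(z)|\asymp\Big|\Lambda\Big(\frac{w^j}{(1-\ip wz)^{N+|j|}}\Big)\Big| .
\end{equation}
Taking $z=0$ shows that $\mathcal N_t(\pi_m)\lesssim1$. This proves \eqref{box} if $u+[m]<0$, and also if $t$ is bounded below. From now on $t$ is small.

For $0<x<1/2$ let $\Phi(x)$ be the supremum of $\d^{N-u}|H|$ over $D((1-x)\zeta,1)$. By \eqref{H},
\begin{equation}\label{Phi}
\sup_x\Phi(x)+\int_0^{1/2}\Phi(x)^q\,\frac{dx}x\lesssim1 .
\end{equation}
In the variable $\xi=\big((w_1-1)/x,\,w_2/\sqrt x,\dots,w_n/\sqrt x\big)$ we have
$$
h_{j,x}:=\frac{x^{N+[j]}\,w^j}{(1-(1-x)w_1)^{N+|j|}}
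=\frac{(1+x\xi_1)^{j_1}\,\xi_2^{j_2}\cdots\xi_n^{j_n}}{(1-(1-x)\xi_1)^{N+|j|}} .
$$
The ball $D((1-x)\zeta,1)$ contains a concentric polydisc with radii $cx,c\sqrt x,\dots,c\sqrt x$. Cauchy's estimates and \eqref{H} therefore give $|\Lambda(h_{j,x})|\lesssim x^u\Phi(x)$.

Consider the jets at $\xi=0$, in degrees less than $2M$, of the functions $h_{j,x}$ with $|j|<2M$. For $x=0$ they form a basis of all such jets. Indeed, once $j_2,\dots,j_n$ are fixed, we have a fixed monomial times a fixed nonvanishing factor times the successive powers of the local coordinate $(1-\xi_1)^{-1}$. By continuity there is $x_0>0$ with the following property. For $x\le x_0$ and $|m|<M$, some combination of the $h_{j,x}$ with bounded coefficients equals
$$
\xi^m+\mathcal E=x^{-[m]}\pi_m+\mathcal E,
$$
where $\mathcal E$ is uniformly bounded for $|\xi|<1/2$ and vanishes to order $2M$ at $\xi=0$.

Let $K$ be large and $Kt\le x\le x_0$. At a point $a\in Q(\zeta,t)$ we have $|\xi|\lesssim(t/x)^{1/2}$. Hence, for $|i|<M$,
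$$
|\partial_w^i\mathcal E(a)|\lesssim x^{-[i]}(t/x)^{M-|i|/2}\le t^{-[i]}(t/x)^M .
$$
Moreover $(w-a)^i=\sum_{j\le i}O(t^{[i]-[j]})\,\pi_j$. Since $\D\mathcal E(a)$ is obtained by applying $\T_L$ to the Taylor polynomial of $\mathcal E$ at $a$, it follows that
$$
\mathcal N_t(\mathcal E)\lesssim(t/x)^MZ(t),\qquad Z(t)=\sum_{|j|<M}t^{-[j]}\mathcal N_t(\pi_j)<\infty .
$$
As $[m]\le M-1$, we conclude that
\begin{equation}\label{main}
|\Lambda(\pi_m)|\lesssim x^{u+[m]}\Phi(x)+\frac tx\,t^{[m]}Z(t),\qquad Kt\le x\le x_0,
\end{equation}
with a constant independent of $K$.

Put $x=Kt$, take the supremum over $\Lambda$, multiply by $t^{-[m]}$ and sum over $m$. For a large fixed $K$ the last term is absorbed, and we get $Z(t)\lesssim t^u$. This proves \eqref{box} if $u+[m]>0$. If $u+[m]=0$, then \eqref{main} now reads $|\Lambda(\pi_m)|\lesssim\Phi(x)+t/x$. Integrate the $q$-th power against $dx/x$ over $(Kt,x_0)$. By \eqref{Phi},
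$$
|\Lambda(\pi_m)|^q\log\frac{x_0}{Kt}\lesssim1,
$$
which proves \eqref{box} in the remaining case.

\subsubsection{\textbf{(ii) implies (i)}}
For $a\ne0$ choose, measurably in $a$, an orthonormal basis with $e_1(a)=a/|a|$. Put
$$
\pi_{a,m}(w)=\prod_i\ip{w-a}{e_i(a)}^{m_i},\qquad G_m(a)=\d(a)^{L-s}\,|\T_L\pi_{a,m}(a)| .
$$
Let $a\in Q(\zeta,t)$, and let $e_1,\dots,e_n$ be the basis chosen for $\zeta$. Then $|\ip{\zeta-a}{e_1(a)}|\lesssim t$ and $|\zeta-a|\lesssim\sqrt t$, and $|\ip{e_j}{e_1(a)}|\lesssim\sqrt t$ for $j\ge2$. Expanding each factor of $\pi_{a,m}$ gives
$$
\pi_{a,m}=\sum_{|j|\le|m|}O\big(t^{\max(0,[m]-[j])}\big)\,\pi_{\zeta,j}.
$$
The definition of $\omega_\s$ shows that $t^\e\omega_\s(t)\le\omega_{\s+\e}(t)\le4^\e\omega_\s(t)$ for $\e\ge0$. Hence \eqref{box} implies $\|\chi_{Q(\zeta,t)}G_m\|_{p'}\lesssim\omega_{u+[m]}(t)$.

In \eqref{ratio} we have $\ip{w-a}z=\sum_i\ip{w-a}{e_i(a)}\ip{e_i(a)}z$, and $|\ip{e_i(a)}z|\le|z-a|\lesssim d(z,a)^{1/2}$ for $i\ge2$. So the coefficient of $\pi_{a,m}$ in the Taylor series of $k_z$ at $a$ is $O\big(|k_z(a)|\,d(z,a)^{-[m]}\big)$. Therefore
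$$
|\Pi f(z)|\lesssim\sum_{|m|<M}\int\frac{\d(z)^{N-u}}{d(z,a)^{N+[m]}}\,F(a)G_m(a)\,d\tau(a).
$$
Lemma \ref{key}, with $b=N+[m]$ and $\s=u+[m]$, gives $\|\Pi f\|_q\lesssim\|f\|_{p,\a_1}$. \qed

\section{Carleson measures for Besov--Sobolev spaces}

We prove Theorem \ref{besov} by an energy estimate for a maximal function. It needs a covering lemma of Whitney type.

\begin{lemma}\label{whitney}
Every set $\Omega\subset\Bn$ contains a countable family $\mathcal W$ of boxes, with overlap at most $C=C(n)$, that has the following property. For each $z\in\Bn$ there is $Q_z\in\mathcal W\cup\{\emptyset\}$ such that, for every $w\in\Bn\setminus Q_z$, some $w'\in\Bn\setminus\Omega$ satisfies $d(z,w')\le Cd(z,w)$.
\end{lemma}

\begin{proof}
If $\Omega=\Bn$, take the single box $\Bn$. Otherwise put $\rho(z)=\inf\{d(z,w')^{1/2}:w'\in\Bn\setminus\Omega\}$ for $|z|\le1$. Then $|\rho(z)-\rho(w)|\le d(z,w)^{1/2}$. Apply Vitali's lemma in the metric space $(\Sn,d^{1/2})$. It gives points $\zeta_i$, with $\rho_i=\rho(\zeta_i)>0$, such that the balls of radii $\rho_i/50$ about them are disjoint and those of radii $\rho_i/10$ cover $\Sn\cap\{\rho>0\}$.

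Let $\mathcal W$ consist of the boxes $Q(\zeta_i,\rho_i^2/4)$. They lie in $\Omega$. Boxes containing a given point $w$ have $\rho_i\asymp\rho(w)$, so comparing surface measures bounds their number.

If $\rho(z)\le20\d(z)^{1/2}$, take $Q_z=\emptyset$. Otherwise $\zeta=z/|z|$ satisfies $d(z,\zeta)^{1/2}<\rho(z)/20$, so $\rho(\zeta)>0$. Choose $i$ with $d(\zeta,\zeta_i)^{1/2}<\rho_i/10$, and let $Q_z$ be the $i$-th box. Then $\rho(z)\le2\rho_i$ and $d(z,\zeta_i)^{1/2}<\rho_i/4$. Every $w\notin Q_z$ thus has $d(z,w)^{1/2}\ge\rho_i/4\ge\rho(z)/8$.
\end{proof}

Call a continuous kernel $\psi_z(w)$ \emph{of type} $(\s,b)$ if
\begin{equation}\label{type}
\begin{gathered}
|\psi_z(w)|\asymp\d(z)^{-\s}\Delta(z,w)^{-b},\\
|\psi_z(w)-\psi_z(w')|\lesssim\Big(\frac{d(w,w')}{\d(z)}\Big)^{1/2}\big(|\psi_z(w)|+|\psi_z(w')|\big).
\end{gathered}
\end{equation}
By \eqref{ratio}, the kernel in Theorem \ref{besov} is of this type. If $\psi$ is of type $(\s,b)$, then $|\psi|^2$ is of type $(2\s,2b)$.

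\begin{prop}\label{energy}
Let $1<P<\infty$, and let $\psi$ be of type $(\s,b)$ with $b$ large in terms of $n,P,\s$. Suppose that $\nu$ satisfies \eqref{test1}, satisfies \eqref{test2} if $P>2$, and
\begin{equation}\label{onebox}
\nu(Q(\zeta,t))\lesssim t^{\s P},\qquad 0<t\le2 .
\end{equation}
Then $\Psi\phi=\int\phi(z)\psi_z\,d\tau(z)$ satisfies $\|\Psi\phi\|_{L^P(\nu)}\lesssim\|\phi\|_P$ for all bounded $\phi$ of compact support.
\end{prop}

\begin{proof}
Put $\theta=\min(2,P)$ and $A=n+1+(P+2)|\s|$, and assume $b\ge A+(A+1)(P-1)$. Summing \eqref{onebox} over the sets where $\Delta\asymp2^i$ gives
\begin{equation}\label{tail}
\int\Delta(z,w)^{-A}d\nu(w)\lesssim\d(z)^{\s P}.
\end{equation}

\textbf{Step 1: a pointwise inequality.} For $0\le t\le1$ let
$$
h_t(w)=\int_{\d(z)>t}\phi(z)\psi_z(w)\,d\tau(z),\qquad y_t(w)=\max_{t\le t'\le1}|h_{t'}(w)| .
$$
These functions are bounded and Lipschitz in $t$, they vanish at $t=1$, and $h_0=\Psi\phi$. We estimate $y_0$ by the device behind the pathwise proofs of Doob's inequality \cite{ABPST}. Fix an integer $j>P/2$. On the cone $\{(x,y):x\in\mathbb{C},\ |x|\le y\}$ let
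$$
J(x,y)=|x|^{2j-2}\,\bar x\,y^{P-2j},\qquad J(0,0)=0 .
$$
This function is homogeneous of degree $P-1$ and smooth away from the vertex. So $|J(x,y)|\le y^{P-1}$, and
\begin{equation}\label{J}
|J(x,y)-J(x',y')|\lesssim(y+\e)^{P-\theta}\e^{\theta-1}\quad\text{if }|x-x'|+|y-y'|\le\e .
\end{equation}
Write $J_t(w)=J(h_t(w),y_t(w))$. The derivative of $y_t$ vanishes where $|h_t|<y_t$. Hence, for almost every $t$ with $y_t>0$,
$$
\frac d{dt}\Big(|h_t|^{2j}y_t^{P-2j}+\frac{2j-P}P\,y_t^P\Big)=2j\operatorname{Re}\Big(J_t\,\frac{dh_t}{dt}\Big).
$$
Integration in $t$ gives
\begin{equation}\label{path}
y_0(w)^P\le C\operatorname{Re}\int\phi(z)\,\psi_z(w)\,J_{\d(z)}(w)\,d\tau(z).
\end{equation}

\textbf{Step 2: freezing $J$.} For $l\ge0$ let $V_l=\{2^{-l-1}<\d\le2^{-l}\}$, and define
\begin{gather*}
E_l(w)=\int_{V_l}|\phi(a)|\,\d(a)^{-\s}\Delta(a,w)^{-A}d\tau(a),\\
\widetilde E_l=\sum_{i\le l}2^{(i-l)/2}E_i,\qquad E=\Big(\sum_lE_l^\theta\Big)^{1/\theta}.
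\end{gather*}
By Young's inequality, $\sum_l\widetilde E_l^\theta\lesssim E^\theta$.

Fix $z\in V_l$ and $w\in\Bn$, and put $\e=\Delta(z,w)^{A+1}\widetilde E_l(w)$. Let $w'$ be any point with $d(z,w')\lesssim d(z,w)$; the point $w'=z$ is allowed. Then $d(w,w')\lesssim\Delta(z,w)\d(z)$. If $\d(a)>\d(z)$, it follows that $\Delta(a,w)\lesssim\Delta(a,w')\Delta(z,w)$, and \eqref{type} gives
$$
|\psi_a(w)-\psi_a(w')|\lesssim\Delta(z,w)^{A+1}\Big(\frac{\d(z)}{\d(a)}\Big)^{1/2}\d(a)^{-\s}\Delta(a,w)^{-A}.
$$
Integrating against $|\phi|$, we obtain
\begin{equation}\label{osc}
|h_t(w)-h_t(w')|+|y_t(w)-y_t(w')|\lesssim\e,\qquad t\ge\d(z).
\end{equation}

For $i\in\mathbb{Z}$, let $\mathcal W_i$ be the family that Lemma \ref{whitney} assigns to $\Omega_i=\{y_0>2^i\}$. Put $Y(z)=y_{\d(z)}(z)$. If $Y(z)=0$, let $Q_z=\emptyset$. Otherwise take the $i$ with $2^{i+1}<Y(z)\le2^{i+2}$, and let $Q_z\in\mathcal W_i\cup\{\emptyset\}$ be as in the lemma. We claim that
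\begin{equation}\label{freeze}
\big|J_{\d(z)}(w)-J_{\d(z)}(z)\chi_{Q_z}(w)\big|\lesssim(y_0(w)+\e)^{P-\theta}\e^{\theta-1}.
\end{equation}
For $w\in Q_z$ this follows from \eqref{J} and \eqref{osc} with $w'=z$. Let $w\notin Q_z$. If $Y(z)>0$, the lemma provides an admissible $w'$ with $y_{\d(z)}(w')\le2^i<Y(z)/2$. Applying \eqref{osc} to this point and to $z$ gives $Y(z)\lesssim\e$. The same bound is trivial if $Y(z)=0$. By \eqref{osc} again, $y_{\d(z)}(w)\lesssim\e$. So $|J_{\d(z)}(w)|\lesssim\e^{P-1}$, which proves \eqref{freeze}.

\textbf{Step 3: testing.} Integrate \eqref{path} against $\nu$ and use \eqref{freeze}. By the choice of $b$, the error term contributes at most a constant times
$$
\int\sum_lE_l\,(y_0+\widetilde E_l)^{P-\theta}\widetilde E_l^{\theta-1}d\nu\lesssim\int(y_0+E)^{P-\theta}E^\theta d\nu .
$$
The main term is at most $\int|\phi(z)|\,Y(z)^{P-1}\big|\int_{Q_z}\psi_z\,d\nu\big|\,d\tau(z)$. By H\"older's inequality, \eqref{test1} and the bounded overlap, this is at most
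$$
\|\phi\|_P\Big(\sum_i2^{(i+2)P}\sum_{Q\in\mathcal W_i}\int\Big|\int_Q\psi_z\,d\nu\Big|^{P'}d\tau(z)\Big)^{1/P'}
\lesssim\|\phi\|_P\Big(\sum_i2^{iP}\nu(\Omega_i)\Big)^{1/P'}.
$$
Writing $\|\cdot\|$ for the norm of $L^P(\nu)$, we have shown that
$$
\|y_0\|^P\lesssim\|\phi\|_P\|y_0\|^{P-1}+(\|y_0\|+\|E\|)^{P-\theta}\|E\|^\theta .
$$
Since $\|y_0\|$ is finite, $\|\Psi\phi\|\le\|y_0\|\lesssim\|\phi\|_P+\|E\|$.

\textbf{Step 4: the bound $\|E\|\lesssim\|\phi\|_P$.} By H\"older's inequality on each $V_l$ and \eqref{polar},
\begin{equation}\label{E}
E(w)^\theta\lesssim\int|\phi(a)|^\theta\,\d(a)^{-\s\theta}\Delta(a,w)^{-A}d\tau(a).
\end{equation}
If $P\le2$, then $\theta=P$ and \eqref{tail} finishes the proof.

Let $P>2$. By induction on $\lceil\log_2P\rceil$, we may assume the proposition for the exponent $P/2$. We check its hypotheses for the kernel $|\psi|^2$, which is of type $(2\s,2b)$. Condition \eqref{onebox} is unchanged, and \eqref{test1} becomes our assumption \eqref{test2}. If $P>4$, one more condition is needed. The integral $X(z)=\int_Q|\psi_z|^2d\nu$ satisfies $X\lesssim\d^{\s(P-2)}$ by \eqref{tail}. Hence
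$$
\Big(\int_Q|\psi_z|^4d\nu\Big)^{P/(P-4)}\lesssim\big(\d(z)^{-2\s}X(z)\big)^{P/(P-4)}\lesssim X(z)^{P/(P-2)},
$$
and that condition also follows from \eqref{test2}. So, by monotone convergence,
\begin{equation}\label{ind}
\Big\|\int g(z)|\psi_z|^2d\tau(z)\Big\|_{L^{P/2}(\nu)}\lesssim\|g\|_{P/2}\qquad\text{for all }g\ge0 .
\end{equation}

Given $a$ and $w$, put $x=d(a,w)/2$. For $z\in D((1-x)a,1)$, the numbers $\d(z)$, $d(z,a)$ and $d(z,w)$ are all comparable to $x$. Integrating over this ball alone shows that
$$
\d(a)^{-2\s}\Delta(a,w)^{-A}\lesssim\int\frac{\d(z)^n\d(a)^{A-2\s}}{d(z,a)^{n+A-2\s}}\,|\psi_z(w)|^2d\tau(z).
$$
By \eqref{E}, $E^2\lesssim\int g(z)|\psi_z|^2d\tau(z)$ with $g=S_{n,A-2\s}(|\phi|^2)$. Lemma \ref{schur} gives $\|g\|_{P/2}\lesssim\|\phi\|_P^2$, and \eqref{ind} yields $\|E\|\lesssim\|\phi\|_P$.
\end{proof}

\subsection{Proof of Theorem \ref{besov}}
By Theorem \ref{rep} and Fatou's lemma, the embedding is equivalent to the conclusion of Proposition \ref{energy}.

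Suppose that the embedding holds. Applying the adjoint of $\Psi$ to $\chi_Q$ gives \eqref{test1}. Let $P>2$. Lemma \ref{schur} shows that $\sum\e_kc_k\psi_{a_k}$ has norm $O(\|c\|_{\ell^P})$ in $B^\s_P$. By the inequalities of H\"older and Khinchine,
$$
\sum_k|c_k|^2\int_Q|\psi_{a_k}|^2d\nu\le\nu(Q)^{1-2/P}\Big\|\sum_k|c_k\psi_{a_k}|^2\Big\|_{L^{P/2}(\nu)}\lesssim\nu(Q)^{1-2/P}\|c\|_{\ell^P}^2 .
$$
Duality in $\ell^{P/2}$ now gives \eqref{test2}, because $|\psi_z|\asymp|\psi_{a_k}|$ for $z\in D_k$.

For the converse we only have to deduce \eqref{onebox} from \eqref{test1}. As $\nu$ is finite, we may take $t$ small. Let $Q=Q(\zeta,t)$ and $z\in D((1-Kt)\zeta,1)$, with $K$ a large constant. By \eqref{type}, all $w,w'\in Q$ satisfy $|\psi_z(w)-\psi_z(w')|\le\frac12|\psi_z(w')|$ and $|\psi_z(w')|\asymp t^{-\s}$. So \eqref{test1} gives $(t^{-\s}\nu(Q))^{P'}\lesssim\nu(Q)$, which is \eqref{onebox}. \qed

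\section{Applications}

We return to Toeplitz operators. For $p,q>1$ the condition on the paraproduct is an embedding inequality.

\begin{prop}\label{dual}
Let $1<p,q<\infty$. Then $\Pi_\mu:A^p_{\a_1}\to A^q_{\a_2}$ is bounded if and only if
\begin{equation}\label{emb}
\|\d^{L-s}\D h\|_{p'}\lesssim\|h\|_{B^u_{q'}},\qquad h\in B^u_{q'} .
\end{equation}
\end{prop}

\begin{proof}
Let $h=\int\phi(z)k_z\,d\tau(z)$, with $\phi$ bounded and compactly supported. By Theorem \ref{rep} and Fatou's lemma, \eqref{emb} is equivalent to $\|\d^{L-s}\D h\|_{p'}\lesssim\|\phi\|_{q'}$ for all such $\phi$. If this holds, the identity $\int\bar\phi\,\Pi f\,d\tau=(f,\D h)$ and H\"older's inequality give $\|\Pi f\|_q\lesssim\|f\|_{p,\a_1}$.

Conversely, let $\Pi_\mu$ be bounded, and take the functionals $\Lambda$ of \S\ref{necbox} with $t=2$. As shown there, $z\mapsto\Lambda(k_z)$ has norm $O(1)$ in $L^q(d\tau)$. So $|\Lambda(h)|\lesssim\|\phi\|_{q'}$, and we take the supremum over $\Lambda$.
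\end{proof}

\begin{thm}\label{diag}
Let $1<p,q<\infty$, and suppose that $n=1$ or $u>u_0-1/2$. Put $d\nu_m=(\d^{L-s}|g_m|)^{p'}d\tau$. Then $T^\b_\mu:A^p_{\a_1}\to A^q_{\a_2}$ is bounded if and only if $B_\mu\in L^r(d\tau)$ and $B^{u+|m|}_{q'}$ embeds in $L^{p'}(\nu_m)$ for every $|m|<M$.

In particular, for $p=q$ the operator is bounded if and only if $B_\mu$ is bounded and each $\nu_m$ is a finite measure satisfying the conditions of Theorem \ref{besov} with $P=p'$ and $\s=u+|m|$.
\end{thm}

\begin{proof}
If $u>u_0-1/2$, then $M\le1$, and the first assertion follows at once from Theorem \ref{T1} and Proposition \ref{dual}.

Let $n=1$. The map $h\mapsto h^{(m)}$ takes $B^u_{q'}$ boundedly onto $B^{u+m}_{q'}$. So the $m$-th embedding says that the $m$-th term of $\D$ satisfies \eqref{emb}, and sufficiency follows.

Conversely, assume \eqref{emb} and $B_\mu\in L^r(d\tau)$. Taking $h=1,w,w^2,\dots$ in turn shows that every $\nu_m$ is finite. Write $\s=u+m$. If $\s<0$, then $B^\s_{q'}\subset H^\infty$ and the embedding holds. Suppose that $\s>u_0$. In the disk $|w-a|\le d(w,a)$, so $\d^{L-s}|g_m|\lesssim\d^\s B_\mu$. For $F\ge0$, Lemma \ref{schur} with $\kappa=p_0$ gives
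$$
\int F\,\d^\s B_\mu\,|\Psi\phi|\,d\tau\le\int|\phi|\,S_{b-\s,\s}(B_\mu F)\,d\tau\lesssim\|\phi\|_{q'}\|B_\mu\|_r\|F\|_p .
$$
By Theorem \ref{rep} the embedding holds again. Since $u_0<1$, at most one $m$ has $0\le u+m\le u_0$. The corresponding term satisfies \eqref{emb}, because $\D$ and all its other terms do.

The last assertion now follows from Theorem \ref{besov}.
\end{proof}

\end{document}
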